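# Interface motion in a glassy binary fluid: the Benzi–Bertsch–Deangelis conjecture and the sharp-interface limit in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the phase-field model with stiffness $\varepsilon+\phi^2$ as $\varepsilon\to0$. We prove the pointwise formula for the interface velocity conjectured by Benzi, Bertsch and Deangelis in one dimension, under a non-flatness condition on the initial datum, and show by example that the condition is sharp. We then determine the dynamics on the time scale $|\log\varepsilon|$, on which interfaces travel finite distances. In every dimension, and through all topological changes, solutions converge to the unique solution of a screened two-phase Hele-Shaw problem. The data need not be well prepared. In one dimension the limit is an explicit particle system with annihilation.

## 1. Introduction

The model of Benzi, Sbragaglia, Bernaschi and Succi [5] for glass-like binary mixtures is, after rescaling,
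$$\phi_t=(\varepsilon+\phi^2)\Delta\phi+\phi|\nabla\phi|^2+\tfrac12\phi(1-\phi^2).\tag{1}$$
Their two-dimensional simulations show that the interface $\{\phi=0\}$ almost stops when $\varepsilon$ is small. We determine how it moves. Throughout,
$$\lambda=|\log\varepsilon|,\qquad u_\varepsilon=U_\varepsilon(\phi_\varepsilon),\qquad U_\varepsilon(\phi)=2\int_0^\phi\sqrt{\varepsilon+z^2}\,dz .$$

### 1.1. Previous results

To my knowledge, the best results on this limit are those of Benzi, Bertsch and Deangelis [4]. They work on an interval $(\alpha,\beta)$ with $\phi(\alpha)=-1$ and $\phi(\beta)=1$, for bounded times $0\le t\le T$. The function $u_0\in C[\alpha,\beta]$ has finitely many zeros and changes sign at each. The data $u_{0\varepsilon}$ satisfy the boundary conditions, have the same zeros as $u_0$, and converge uniformly to $u_0$.

Fix one zero. By translation and a change of sign, assume that it is $x=0$ and that $xu_0(x)>0$ for small $x\neq0$. We use the following results of [4, Theorems 2.1, 3.1, 3.2 and Lemma 6.1].

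* **(K1)** $u_\varepsilon\to u$ uniformly, and in $C^{2,1}_{\rm loc}$ for $t>0$ away from the zeros of $u_0$. The limit has the same zeros as $u_0$ at all times. On each interval of constant sign it is the unique such solution of $u_t=|u|u_{xx}+u(1-|u|)$ with the given data.
* **(K2)** Where $u\ne0$, one has $|u|_{xx}\ge-1-1/t$.
* **(K3)** The slopes $A(t)=u_x(0^-,t)$ and $B(t)=u_x(0^+,t)$ exist. There are $\tau_\pm\in[0,\infty]$ such that $A$ vanishes before $\tau_-$, is positive after $\tau_-$, and is continuous except possibly at $\tau_-$. The same holds for $B$ and $\tau_+$.

In [4] the $u_{0\varepsilon}$ are smooth. Continuous data are covered as well, by continuous dependence for fixed $\varepsilon$ and interior estimates.

By (K1) and Sturm's theorem [1], for small $\varepsilon$ the function $u_\varepsilon(\cdot,t)$ has exactly one zero $\zeta_\varepsilon(t)$ in a fixed neighbourhood of $0$. This zero is simple for $t>0$. The conjecture of [4], stated there for monotone solutions, is
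$$\zeta_\varepsilon'(t)=\frac{B(t)-A(t)}{2\log\varepsilon}\,(1+o(1)).\tag{2}$$
In [4] it is proved for travelling waves, and for a weighted average of the velocities of nearby level sets. Times of order $\lambda$ and dimensions $d\ge2$ are not treated.

Other work on phase-dependent stiffness concerns strictly positive coefficients [6], or coefficients that vanish in the pure phases [7, 10]. Hele-Shaw limits are well known for porous-medium equations [2, 15], also with sign changes [12]. An additional difficulty here is that the reaction term converges to a discontinuous increasing function of the phase, so the usual contraction estimates are not uniform in $\varepsilon$.

### 1.2. The conjecture

Consider the conditions
$$\text{(H1)}\quad \lim_{x\to0}x\log|u_0(x)|=0,\qquad\qquad \text{(H2)}\quad \varepsilon+|u_{0\varepsilon}|\ge c|u_0|\ \text{ near }0,$$
where $c>0$ and the neighbourhood are independent of $\varepsilon$. Condition (H1) holds at every zero of finite order. Condition (H2) is automatic if (1) is solved with a fixed datum $\phi_0$, since then $|u_{0\varepsilon}|\ge\phi_0^2=|u_0|$. No monotonicity is assumed.

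**Theorem 1.** *Assume (H1) and (H2).*

*(a) $\lambda\zeta_\varepsilon(t)\to\frac12\int_0^t(A-B)$ uniformly on $[0,T]$.*

*(b) $\lambda\zeta_\varepsilon'\to\frac12(A-B)$ locally uniformly on $\{t>0:\ t\ne\tau_\pm,\ A(t)+B(t)>0\}$.*

*In particular, (2) holds at every $t\neq\tau_\pm$ at which $A(t)\neq B(t)$.*

Without (H1) or (H2) the law can fail, even in the sense of distributions. In (H1) the limit $0$ cannot be replaced by a small bound.

**Proposition 2.** *In each of the following cases, $\lambda\zeta_\varepsilon$ converges locally uniformly on some half-line $(t_*,\infty)$ to a function $y$ with $y'>\frac12A\ge\frac12(A-B)$.*

*(i) $u_0$ is strictly increasing, $u_0=x$ for small $x\le0$, $u_0=e^{-k/x}$ for small $x>0$, and $u_{0\varepsilon}=U_\varepsilon(1)u_0$. Here $k>0$ is arbitrary.*

*(ii) $u_0$ is strictly increasing, $u_0=x$ near $0$, and the $u_{0\varepsilon}$ are suitable smooth increasing approximations of $u_0$.*

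### 1.3. The slow dynamics in every dimension

Let $\Omega$ be a torus $(\mathbb R/P\mathbb Z)^d$ or a bounded smooth domain in $\mathbb R^d$. On each boundary component impose one of $\partial_\nu\phi=0$, $\phi=1$, $\phi=-1$. In the slow time $s=t/\lambda$ the limit problem is
$$-\Delta u+u=\pm1\ \text{ in }\Omega^\pm(s),\qquad u=0,\quad v=\tfrac12\big(|\nabla u^+|-|\nabla u^-|\big)\ \text{ on }\Gamma(s).\tag{3}$$
Here $\Gamma(s)$ separates the phases $\Omega^\pm(s)$, $u^\pm$ are the restrictions of $u$ to them, and $v$ is the normal velocity into $\Omega^-$. With $\chi=\pm1$ on $\Omega^\pm$, integration by parts turns (3) into
$$\chi_s=\Delta u-u+\chi,\qquad |\chi|\le1,\qquad \chi u=|u|.\tag{4}$$

To define weak solutions, let $V\subset H^1(\Omega)$ consist of the functions vanishing on the Dirichlet components. Let $J=-\Delta+1:V\to V'$ be the Riesz map. Let $b$ solve $\Delta b=b$ with the above boundary conditions, so that $b=0$ if there is no Dirichlet component. A *weak solution* of (4) is a pair such that, for all $S>0$,
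$$u-b\in L^2(0,S;V),\quad \chi\in H^1(0,S;V'),\quad |\chi|\le1,\quad\chi u=|u|,\quad \chi_s+J(u-b)=\chi .$$

**Theorem 3.** *(a) For every measurable $\chi_0:\Omega\to\{\pm1\}$, problem (4) has a unique weak solution with $\chi(0)=\chi_0$. It satisfies $\chi\in C([0,\infty);L^1)$ and $|\chi(s)|=1$ a.e., for every $s$. The flow preserves order, and*
$$\|\chi(s)-\tilde\chi(s)\|_{1}\le e^s\|\chi_0-\tilde\chi_0\|_{1}.\tag{5}$$

*(b) Let $\phi_\varepsilon$ solve (1) with continuous, uniformly bounded data $\phi_{0\varepsilon}$ satisfying the Dirichlet conditions. Suppose that $\phi_{0\varepsilon}\to\phi_0$ a.e. and $\phi_0\ne0$ a.e. Let $(\chi,u)$ start from $\chi_0=\operatorname{sgn}\phi_0$. Then, for every $S>0$,*
$$\sup_{0\le s\le S}\|\operatorname{sgn}\phi_\varepsilon(\cdot,\lambda s)-\chi(s)\|_1\to0,\qquad \int_0^S\|u_\varepsilon(\cdot,\lambda s)-u(s)\|_{H^1}^2\,ds\to0 .$$

On the torus we also control the zero sets themselves.

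**Theorem 4.** *In Theorem 3(b), let $\Omega$ be a torus and let $\phi_{0\varepsilon}\to\phi_0$ uniformly. There are disjoint relatively open sets $O^\pm\subset\Omega\times[0,\infty)$, whose slices at every time $s$ equal $\{\chi(s)=\pm1\}$ up to null sets, such that*
$$\liminf_{\varepsilon\to0}\ \min_{(x,s)\in K}\ \pm\phi_\varepsilon(x,\lambda s)>0\quad\text{for every compact }K\subset O^\pm\cap\{s>0\}.$$
*The zero sets of $\phi_\varepsilon(x,\lambda s)$ accumulate only on the complement of $O^+\cup O^-$, a closed set all of whose time slices have measure zero. Moreover, $\operatorname{Per}\{\chi(s)=1\}\le e^s\operatorname{Per}\{\chi_0=1\}$.*

**Corollary 5.** *Let $\Omega$ be a circle, or the interval of §1.1, and let $\chi_0$ have finitely many jumps $x_1<\dots<x_n$. Then the jumps move by*
$$\dot x_i=\tfrac12(m_{i-1}-m_i),\qquad m_i=\tanh\frac{x_{i+1}-x_i}{2}.\tag{6}$$
*On the circle the indices are cyclic. On the interval, $m_0=\coth(x_1-\alpha)$ and $m_n=\coth(\beta-x_n)$. Phase intervals are deleted when their length reaches zero.*

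*On the interval, exactly one jump remains after a finite slow time, and it tends to the midpoint. On the circle, after a finite slow time the jumps are absent or equally spaced.*

*On a torus of any dimension, a phase contained in a coordinate slab of width less than $P/2$ disappears in finite slow time.*

**Methods.** The proof of Theorem 1 applies the maximum principle to a Legendre-type potential. This is inspired by the scaling estimates of Bénilan and Crandall [3] and by Tso's use of the support function [17]. The last step uses Kruzhkov's doubling of variables [13]. The key to Theorem 3 is to exclude *mushy regions* $\{|\chi|<1\}$. For this we adapt an idea from the Stefan problem, due to Rogers and Berger [16] and to Götz and Zaltzman [11].

## 2. The enthalpy variable

Put
$$p=2\operatorname{arsinh}(\phi_\varepsilon/\sqrt\varepsilon),\qquad \chi_\varepsilon=p/\lambda,\qquad a=\varepsilon+\phi_\varepsilon^2 .$$
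Direct computation gives
$$u_\varepsilon=\tfrac\varepsilon2(p+\sinh p),\qquad \frac{du_\varepsilon}{dp}=a=\tfrac\varepsilon2(1+\cosh p).$$
Equation (1) becomes
$$p_t=\Delta u_\varepsilon+f,\qquad \partial_tu_\varepsilon=a\Delta u_\varepsilon+g,\qquad f=(1-\phi_\varepsilon^2)\tanh\tfrac p2,\quad g=af.\tag{7}$$
For $p\ge0$ we have $\frac12(e^p-1)\le p+\sinh p\le2\sinh p\le 2(e^p-1)$. Together with $\phi_\varepsilon^2\le|u_\varepsilon|$, this gives
$$\log(\varepsilon+|u_\varepsilon|)\le|p|-\lambda\le\log(\varepsilon+4|u_\varepsilon|),\qquad \tfrac12|u_\varepsilon|\le a\le\varepsilon+|u_\varepsilon|.\tag{8}$$
Thus $p$ changes by about $2\lambda$ across an interface, and (7) resembles a Stefan problem with latent heat $2\lambda$.

## 3. Proof of Theorem 1

In §§3–4 we write $\chi=\chi_\varepsilon$ and $q=\partial_xu_\varepsilon=ap_x$, and $u$ is the limit in (K1). The plan is to show that, inside the interface, $q$ is asymptotically an affine function of $\chi$. Its slope determines the velocity.

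Choose $r_0\le1$ so that, on $[-2r_0,2r_0]\times[0,T]$, the function $u$ vanishes only at $x=0$ and $|u_\varepsilon|\le\frac18$ for small $\varepsilon$. We also require (H2) to hold on this interval. There $|\chi|,|f|,a\le1$, and
$$g':=\frac{dg}{du_\varepsilon}=\frac{1-3\phi_\varepsilon^2}{2}+\frac{\phi_\varepsilon^2(1-\phi_\varepsilon^2)}{2a}\in[-1,1].$$
Let $\mathcal LG=G_t-(aG_x)_x$. From (7),
$$\mathcal Lp=f,\qquad \mathcal Lq=g'q,\qquad \mathcal La=g\tanh\frac p2-\frac{\cosh p}{1+\cosh p}\,q^2\le a-\frac{q^2}2.\tag{9}$$

**Convention.** We work on $[-r,r]\times[0,T]$ with $r\le r_0$. The statement $G\le o(1)$ means
$$\limsup_{r\to0}\ \limsup_{\varepsilon\to0}\ \sup G\le0,$$
where the supremum is over the set in question and all other parameters are fixed. We write $G=o(1)$ if $|G|\le o(1)$. By (K1) and (8), $a=o(1)$ and $\chi(\pm r,t)=\pm1+o(1)$.

The symmetry $u_\varepsilon(x)\mapsto-u_\varepsilon(-x)$ exchanges the two sides of the interface, so we often treat only $x>0$.

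### 3.1. Preliminary estimates

Nothing in this subsection uses (H1) or (H2).

**Lemma 6.** *$|q|\le C_0t^{-1/2}$ on $[-r_0,r_0]\times(0,T]$, with $C_0$ independent of small $\varepsilon$.*

*Proof.* Near $x=\pm r_0$ the equation is uniformly parabolic, uniformly in $\varepsilon$. The bound at these two points is therefore the standard interior estimate [14].

For $t_1>0$ consider $H=\sqrt{t-t_1}\,|q|+a$ on $t\ge t_1$. Where $\sqrt{t-t_1}\,|q|\ge N$, (9) gives
$$\mathcal LH\le q^2\Big(\frac1{2N}+\frac TN+\frac T{N^2}-\frac12\Big),$$
which is negative for large $N=N(T)$. So the maximum of $H$ is at most $N+1$ or is attained on the parabolic boundary. Let $t_1\to0$. ∎

The next lemma says that source terms linear in $q$ are negligible near the interface.

**Lemma 7.** *Let $G$ be continuous on $[-r,r]\times[t_1,t_2]$ and $C^{2,1}$ except at finitely many times. Let $C,\gamma\ge0$ and $m$ be independent of $r$ and $\varepsilon$. Suppose that*
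$$\mathcal LG\le C|q|+\gamma+o(1),$$
*and that $G\le m+o(1)$ on the parabolic boundary. Then $G\le m+\gamma(t_2-t_1)+o(1)$.*

*Proof.* For fixed $K>0$, (9) gives $\mathcal L(G+Ka)\le C^2/(2K)+\gamma+o(1)$. Apply the maximum principle between consecutive exceptional times, use $0\le a\le o(1)$, and then let $K\to\infty$. ∎

Put $\mathcal A(t)=\int_0^tA$ and $\mathcal B(t)=\int_0^tB$. By (K1), (K2), Lemma 6 and dominated convergence,
$$\int_0^tq(-r,t')\,dt'=\mathcal A(t)+o(1),\qquad\int_0^tq(r,t')\,dt'=\mathcal B(t)+o(1).\tag{10}$$

By (K2), $tu_x(\pm r,t)\ge-(1+T)r$. Also $tq\to tu_x$ uniformly in $t$ at $x=\pm r$. Lemma 7 applied to $G=-tq$ therefore gives $tq\ge-o(1)$. With Lemma 6 this yields
$$\int_0^tq(x,t')\,dt'\ge-o(1).\tag{11}$$

We also need a barrier for the limit $u$. Suppose that $u_0\neq0$ on $[x',x'']$, that $x''-x'\le1$, and that $0<\mu\le\frac14$. Then, on $[x',x'']$,
$$\psi:=\mu(x-x')(x''-x)<|u_0|\quad\Longrightarrow\quad\psi<|u(\cdot,t)|\ \text{ for all }t.\tag{12}$$
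Indeed, at a first contact point we would have $0\ge|u|_t\ge|u|(1-2\mu-\psi)>0$.

Finally,
$$\log u_0\notin L^1(0,r_0)\quad\Longrightarrow\quad B\equiv0.\tag{13}$$
To see this, integrate $(\log u)_t=u_{xx}+1-u$ over $(r,r_0)\times(0,t)$. By Lemma 6, $\int_r^{r_0}(\log u(\cdot,t)-\log u_0)$ stays bounded as $r\to0$. If $B(t)>0$, then $\log u(\cdot,t)$ is integrable, and hence so is $\log u_0$.

### 3.2. A potential, and the position of the interface

Define
$$M(x,t)=\int_0^xp(x',t)\,dx'+\int_0^tq(0,t')\,dt',\qquad I(x,t)=\int_0^xf\,dx'.$$
Then $M_x=p$, $M_t=q+I$ and $|I|\le|x|$. Since $a(M-xp)_x=-xq$, we obtain the key identity
$$\mathcal L(M-xp)=q+I-xp_t+(xq)_x=2q+I-xf .$$
Set
$$Y=\tfrac12(\mathcal A-\mathcal B),\qquad Z=\tfrac12(\mathcal A+\mathcal B),\qquad \ell(z,t)=\tfrac{1-z}2A(t)+\tfrac{1+z}2B(t),$$
$$W=M-Z-(\lambda x-Y)\chi .$$
As $\ell(z,t)=Z'-Y'z$, for $t\ne0,\tau_\pm$ we have
$$\mathcal LW=2q-\ell(\chi,t)+I-xf+Yf/\lambda=2q-\ell(\chi,t)+o(1).\tag{14}$$

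**Lemma 8.** *$W\le o(1)$ on $[-r,r]\times[0,T]$.*

*Proof.* Since $\ell(\chi,t)\ge0$, Lemma 7 reduces the claim to the parabolic boundary. At $t=0$, by (8), (H2) and (H1),
$$W\le|x|(\lambda-|p|)\le-|x|\log(c|u_0(x)|)=o(1).$$
At $x=r$, (10) gives $M(r,t)\le\lambda r+\mathcal B(t)+o(1)$. Since $Z-Y=\mathcal B$,
$$W(r,t)\le r(\lambda-p(r,t))+o(1)\le-r\log u(r,t)+o(1).$$
By (12), $u(r,t)\ge\frac{r^2}{16}\min_{[r/2,3r/2]}u_0$. So (H1) gives $W(r,t)\le o(1)$. The side $x=-r$ is symmetric. ∎

**Lemma 9.** *For fixed $R$ and $|x|\le R/\lambda$,*
$$M\ge\lambda x+\mathcal B-o(1),\qquad M\ge-\lambda x+\mathcal A-o(1).$$

*Proof.* By symmetry it suffices to prove the first inequality. The function $M-\lambda x$ is nonincreasing in $x$.

If $\log u_0\in L^1(0,r_0)$, then (10), (8) and (H2) give
$$M(x,t)-\lambda x\ge M(r,t)-\lambda r\ge\int_0^r\log(cu_0)+\mathcal B(t)-o(1)\ge\mathcal B(t)-o(1).$$

Otherwise $\mathcal B\equiv0$ by (13), and (11) gives
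$$M(x,t)-\lambda x\ge M(R/\lambda,t)-R\ge\int_0^R\big(\chi(y/\lambda,0)-1\big)\,dy-o(1).$$
For each $y>0$, (8), (H2) and (H1) give
$$1\ge\chi(y/\lambda,0)\ge1+\lambda^{-1}\log(cu_0(y/\lambda))\to1 .$$
The integral thus tends to zero by bounded convergence. ∎

Lemma 9 says that $M-Z\ge|\lambda x-Y|-o(1)$. Combining this with Lemma 8,
$$0\le|\lambda x-Y|-(\lambda x-Y)\chi\le W+o(1)\le o(1)\qquad\text{for }|x|\le R/\lambda.\tag{15}$$
Hence, for every $\delta>0$, $\chi\big((Y(t)\pm\delta)/\lambda,t\big)\to\pm1$ uniformly in $t$. The zero $\zeta_\varepsilon(t)$ lies between these two points. This proves part (a).

### 3.3. The slope profile

Fix $t_0>0$ with $t_0\ne\tau_\pm$, and take $T>t_0$. For $0<x<x'\le r_0$ and $t$ near $t_0$, (K2) gives
$$B(t)-Cx\le u_x(x,t)\le u_x(x',t)+Cx'.$$
Thus $u_x(x,t)\to B(t_0)$ as $(x,t)\to(0^+,t_0)$, and similarly on the left.

Given $\eta>0$, choose $0<\tau<\min\{\frac13,\frac{t_0}2,T-t_0,r_0\}$ so that
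$$|u_x(-r,t)-A(t_0)|\le\eta,\qquad|u_x(r,t)-B(t_0)|\le\eta$$
for $0<r\le\tau$ and $t_0-2\tau\le t\le t_0+\tau$. On this time interval put
$$\ell_0=\ell(\cdot,t_0),\qquad e=q-\ell_0(\chi),\qquad\theta=t-t_0+2\tau\in[0,3\tau].$$
Then $|\ell(\chi,t)-\ell_0(\chi)|\le\eta$ and $|\mathcal Le|\le|q|+o(1)$. At $x=\pm r$ we have $|e|\le\eta+o(1)$.

Since $e\le q$, we get $\mathcal L(\theta e)\le2|q|+o(1)$. Lemma 7 gives
$$\theta e\le3\tau\eta+o(1).\tag{16}$$
This bound uses neither (H1) nor (H2).

For the opposite bound, (14) gives
$$\mathcal L(W-\theta e)=q+\ell_0(\chi)-\ell(\chi,t)-\theta\mathcal Le+o(1)\le2|q|+\eta+o(1).$$
By Lemma 8, $W-\theta e\le3\tau\eta+o(1)$ on the parabolic boundary. Lemma 7 therefore gives $W-\theta e\le6\tau\eta+o(1)$.

Fix $R>1+\max|Y|$. By (15), $W=o(1)$ for $|x|\le R/\lambda$. We conclude that, for small $\varepsilon$,
$$|e|\le7\eta\qquad\text{for }|x|\le R/\lambda,\quad|t-t_0|\le\tau.\tag{17}$$

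### 3.4. The velocity

Assume now that $\mu:=(A(t_0)+B(t_0))/8>0$, and take $7\eta\le\mu$. In the region (17) we have $\mu\le q\le C$ wherever $|\chi|\le\frac12$. Also $\chi(\pm R/\lambda,t)\to\pm1$. So $\chi(\cdot,t)$ takes each value $z\in[-\frac12,\frac12]$ exactly once there, with positive derivative.

We may therefore write $e=E(\chi,t)$, where $E$ is smooth on $[-\frac12,\frac12]\times[t_0-\tau,t_0+\tau]$ and $|E|\le7\eta$. By the chain rule,
$$\mathcal Le=E_t+\frac f\lambda E_z-DE_{zz},\qquad D=\frac{q^2}{a\lambda^2}.$$
By (8), $a\le\sqrt\varepsilon$ when $|\chi|\le\frac12$. Hence
$$|E_t-DE_{zz}|\le C+|E_z|,\qquad D\ge D_\varepsilon:=\frac{\mu^2}{\lambda^2\sqrt\varepsilon}\to\infty.\tag{18}$$

Fix $t_1$ with $|t_1-t_0|\le\tau/2$. On the set $-\frac12\le w\le z\le\frac12$, $t_1-\tau/2\le t\le t_1$, define
$$\Psi=14\eta\Big[10(z-w)-5(z-w)^2+4(z+w)^2+\frac{2(t_1-t)}\tau\Big].$$
We claim that $|E(z,t)-E(w,t)|\le\Psi$ for small $\varepsilon$, uniformly in $t_1$.

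The claim holds if $z=w$ or $t=t_1-\tau/2$. It also holds if $z=\frac12$ or $w=-\frac12$, because then $(z-w)+|z+w|=1$, and so $\Psi\ge14\eta$.

Suppose that $F=E(z,t)-E(w,t)-\Psi$ has a positive maximum at some other point. There $F_t\ge0$. The first derivatives $E_z(z,t)=\Psi_z$ and $E_z(w,t)=-\Psi_w$ are bounded. The second derivatives satisfy
$$E_{zz}(z,t)\le\Psi_{zz}=-28\eta,\qquad-E_{zz}(w,t)\le\Psi_{ww}=-28\eta .$$
So (18) gives $0\le F_t\le-56\eta D_\varepsilon+C(\eta,\tau)$, which is false for small $\varepsilon$. The same argument applies to $-E$, and the claim follows.

Taking $t=t_1$ and $w=-z\to0$ gives $|E_z(0,t_1)|\le140\eta$. At $x=\zeta_\varepsilon$ we have $g=0$ and $\chi_x=q/(a\lambda)$, so
$$\lambda\zeta_\varepsilon'=-\lambda\frac{aq_x}{q}=-\ell_0'-E_z(0,t).$$
Therefore, for small $\varepsilon$,
$$\Big|\lambda\zeta_\varepsilon'(t)-\frac{A(t_0)-B(t_0)}2\Big|\le140\eta\qquad\text{for }|t-t_0|\le\tau/2 .$$
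Since $\eta$ is arbitrarily small, a covering argument proves part (b). ∎

## 4. Proof of Proposition 2

(i) By (13), $B\equiv0$. Applying (12) on $[-\rho,-\delta]$, with $\rho$ small and $\delta\to0$, gives $A\ge\rho/4$ for all times. So $\mathcal A$ increases to infinity. By the maximum principle, $q\ge0$.

The functions $N_\varepsilon(y,t)=M(y/\lambda,t)$ are convex and $1$-Lipschitz in $y$. By Lemma 6 they are equicontinuous in $t$. Let $N$ be any locally uniform subsequential limit. By (8), its initial value is
$$N_0(y)=-y\quad(y\le0),\qquad N_0(y)=\int_0^y(1-k/y')_+\,dy'\quad(y\ge0).$$
We have
$$\max\{N_0,\ \mathcal A-y\}\le N\le N_0+\mathcal A.\tag{19}$$
The first lower bound follows from $q\ge0$. The second is the integrable case of Lemma 9 on the left, which does not use (H1). The upper bound follows from (16), $\ell\le A$, Lemma 6 and Fatou's lemma.

By (19), $N=\mathcal A-y$ for $y\le0$, and $N-y\to-\infty$ as $y\to\infty$. By convexity, the one-sided slopes of $N$ therefore lie in $(-1,1)$ on the open set $\mathcal O=\{t>0,\ N>\mathcal A-y\}$.

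Convexity of $N_\varepsilon$ then gives $|\chi|=|\partial_yN_\varepsilon|\le1-\kappa$ near any given point of $\mathcal O$, for some $\kappa>0$. There $|u_\varepsilon|\le\varepsilon^\kappa$ by (8). Hence, in distributions on $\mathcal O$,
$$\partial_tN_\varepsilon=\partial_y\big[\lambda u_\varepsilon(y/\lambda,t)\big]+O(1/\lambda)\to0 .$$
So $N_t=0$ in $\mathcal O$. Since $\mathcal A$ increases, the segment from a point of $\mathcal O$ back to $t=0$ at fixed $y$ stays in $\mathcal O$. Thus $N=\max\{N_0,\mathcal A-y\}$, and the whole family converges.

When $\mathcal A(t)>k$, the unique minimum point of $N(\cdot,t)$ is the solution $y(t)>k$ of $y+N_0(y)=\mathcal A(t)$. The minimum point of $N_\varepsilon(\cdot,t)$ is $\lambda\zeta_\varepsilon(t)$. So $\lambda\zeta_\varepsilon\to y$ locally uniformly, and
$$y'=\frac{A}{2-k/y}>\frac A2 .$$

(ii) Approximate $u_0$ uniformly by data $u_0^{(j)}$ as in (i), with a fixed $k$ and with $u_0^{(j)}=u_0$ for $x\le0$. By (K1) they all have the same $A$ as $u_0$, and hence the same $y$. Take $u_{0\varepsilon}=U_\varepsilon(1)u_0^{(j(\varepsilon))}$, with $j(\varepsilon)\to\infty$ sufficiently slowly. By continuous dependence for fixed $\varepsilon$, these data can be perturbed to be smooth with positive derivative. ∎

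## 5. Proof of Theorem 3

### 5.1. The limit equation with a given source

For $\sigma\in L^\infty(\Omega\times(0,S))$ consider, in the same function class as before,
$$\chi_s+J(u-b)=\sigma,\qquad|\chi|\le1,\qquad\chi u=|u|,\qquad\chi(0)=\chi_0 .\tag{20}$$
Two solutions satisfy $(\chi-\tilde\chi)(u-\tilde u)\ge0$. Testing their difference with $J^{-1}(\chi-\tilde\chi)$ gives
$$\tfrac12\tfrac d{ds}\|\chi-\tilde\chi\|_{V'}^2\le(\sigma-\tilde\sigma,\chi-\tilde\chi)_{V'} .$$
This proves uniqueness for (20). By Gronwall's lemma it also proves uniqueness for (4).

**Lemma 10.** *Let $|\chi_0|=1$ a.e. A solution of (20) satisfies $\chi\in C([0,S];L^1)$ and, with $z_-=\max\{-z,0\}$,*
$$\int_\Omega(1-\chi(s)^2)\le2\int_0^s\!\!\int_\Omega(\chi\sigma)_- .\tag{21}$$
*Two such solutions satisfy*
$$\|\chi(s)-\tilde\chi(s)\|_1\le\|\chi_0-\tilde\chi_0\|_1+\int_0^s\|\sigma-\tilde\sigma\|_1.\tag{22}$$

*Proof.* **The resolvent.** For $h>0$ and $k\in L^2$, minimise $\frac h2\|w\|_V^2+\int|b+w|-\int kw$ over $w\in V$. The Euler–Lagrange equation gives a solution, with $u=b+w$, of
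$$\chi+hJw=k,\qquad|\chi|\le1,\qquad\chi u=|u|.\tag{23}$$
Here $u\in H^2_{\rm loc}$ and $Jw=-\Delta u+u$ a.e.

Consider two solutions of (23). Testing their difference with monotone approximations of $\operatorname{sgn}(u-\tilde u)$ gives
$$\int_{\{u\ne\tilde u\}}|\chi-\tilde\chi|\le\int_{\{u\ne\tilde u\}}|k-\tilde k|.$$
Almost everywhere on $\{u=\tilde u\}$ we have $\Delta u=\Delta\tilde u$, so $\chi-\tilde\chi=k-\tilde k$ there. Hence
$$\|\chi-\tilde\chi\|_1\le\|k-\tilde k\|_1.\tag{24}$$
Thus the multivalued operator $\chi\mapsto Jw$ is accretive in $L^1$. Since (23) is solvable for a dense set of $k$, its closure $\mathcal H$ is $m$-accretive.

Take $k=\chi_0$ in (23) and test with $w$. Since $(\chi-\chi_0)u\ge0$, we get $h\|w\|_V^2\le2\|b\|_1$. So $\|\chi-\chi_0\|_{V'}=h\|w\|_V\to0$ as $h\to0$. Because $|\chi|\le1=|\chi_0|$, the convergence is strong in $L^2$. Hence $\chi_0$ lies in the closure of the domain of $\mathcal H$.

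**The scheme.** Let $\sigma^n$ be the mean of $\sigma$ over $((n-1)h,nh)$. Starting from $\chi^0=\chi_0$, use (23) to solve
$$\chi^n+hJw^n=\chi^{n-1}+h\sigma^n,\qquad u^n=b+w^n .$$
We use the Crandall–Liggett theorem with forcing [8, 9]. It states that, for an $m$-accretive operator in a Banach space, an initial value in the closure of its domain, and an integrable forcing term, this implicit Euler scheme converges uniformly in time to a continuous function. Call the limit $\hat\chi\in C([0,S];L^1)$.

Test the scheme with $w^n$ and use $(\chi^n-\chi^{n-1})u^n\ge0$. Summing over $n$,
$$\sum_n h\|w^n\|_V^2\le\sum_n h\int\sigma^nw^n+2\|b\|_1 .$$
So the interpolants of $w^n$ are bounded in $L^2(0,S;V)$. Let $\hat u-b$ be a weak limit. The equation in (20) passes to the limit. Strong convergence of $\chi^n$ and lower semicontinuity give $\iint|\hat u|\le\iint\hat\chi\hat u$, so $\hat\chi\hat u=|\hat u|$. By uniqueness, $\hat\chi$ is the given solution. Now (22) follows from (24).

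**The mushy region.** Where $u^n\ne0$ we have $|\chi^n|=1$. Almost everywhere on $\{u^n=0\}$ we have $Jw^n=0$, and so $\chi^n=\chi^{n-1}+h\sigma^n$. In both cases
$$1-(\chi^n)^2\le1-(\chi^{n-1})^2+2h(\chi^{n-1}\sigma^n)_- .$$
Summing, integrating and letting $h\to0$ proves (21). ∎

### 5.2. Passage to the limit

Take data as in part (b), and regard $\chi_\varepsilon$ and $u_\varepsilon$ as functions of $(x,s)$. By comparison with constants, $\phi_\varepsilon$ and $u_\varepsilon$ are uniformly bounded. Put $b_\varepsilon=U_\varepsilon(1)b$ and $w_\varepsilon=u_\varepsilon-b_\varepsilon$. Then (7) reads
$$\partial_s\chi_\varepsilon+Jw_\varepsilon=\sigma_\varepsilon,\qquad\sigma_\varepsilon=f+u_\varepsilon=(1+\varepsilon)\tanh\tfrac p2+\tfrac\varepsilon2p.\tag{25}$$

In this subsection $o(1)$ denotes a quantity tending to zero uniformly as $\varepsilon\to0$. By (8) and the bound $z\log(1/z)\le1$,
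$$|\chi_\varepsilon|\le1+o(1),\qquad\chi_\varepsilon u_\varepsilon=|u_\varepsilon|+o(1).\tag{26}$$
The source $\sigma_\varepsilon$ has the sign of $\chi_\varepsilon$, and $|\chi_\varepsilon|-o(1)\le|\sigma_\varepsilon|\le1+o(1)$. For the lower bound, distinguish the cases $|p|\le\sqrt\lambda$ and $|p|>\sqrt\lambda$. Therefore
$$|\sigma_\varepsilon-\chi_\varepsilon|+|\chi_\varepsilon|\le1+o(1).\tag{27}$$
This constraint is convex in $(\chi_\varepsilon,\sigma_\varepsilon)$, so it survives weak limits.

Let $\Theta(p)=\frac\varepsilon2(\frac12p^2+\cosh p-1)$. Then $\Theta'(p)=u_\varepsilon$ and $0\le\Theta\le2\phi_\varepsilon^2$, and $u_\varepsilon\partial_s\chi_\varepsilon=\lambda^{-1}\partial_s\Theta(p)$. Test (25) with $w_\varepsilon$ on $(s_1,S)$ and let $s_1\to0$. This gives
$$\int_0^S\|w_\varepsilon\|_V^2=\iint\sigma_\varepsilon w_\varepsilon+\int b_\varepsilon\big(\chi_\varepsilon(S)-\chi_\varepsilon(0)\big)+O(1/\lambda).\tag{28}$$

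So $w_\varepsilon$ is bounded in $L^2(0,S;V)$ and $\partial_s\chi_\varepsilon$ is bounded in $L^2(0,S;V')$. The embedding $L^2\subset V'$ is compact. Along a subsequence, therefore,
$$\chi_\varepsilon\to\chi\ \text{ in }C([0,S];V'),\qquad w_\varepsilon\rightharpoonup w\ \text{ in }L^2(0,S;V),\qquad(\chi_\varepsilon,\sigma_\varepsilon)\overset{*}{\rightharpoonup}(\chi,\sigma)\ \text{ in }L^\infty .$$
Put $u=b+w$. By (8), $\chi_\varepsilon(0)\to\operatorname{sgn}\phi_0$ a.e. By (26), $|\chi|\le1$ and
$$\iint|u|\le\lim\iint\chi_\varepsilon u_\varepsilon=\iint\chi u .$$
Hence $(\chi,u)$ solves (20).

From (27) we get $|\sigma-\chi|\le1-|\chi|$. Consequently
$$\chi\sigma\ge-|\sigma-\chi|\ge-(1-\chi^2).$$
Now (21) and Gronwall's lemma give $|\chi(s)|=1$ a.e., for every $s$. This forces $\sigma=\chi$. So $(\chi,u)$ solves (4), and by uniqueness the whole family converges.

Every $\chi_0:\Omega\to\{\pm1\}$ is an a.e. limit of admissible data, so existence follows. Ordered initial values can be approximated by ordered data, so the comparison principle for (1) gives order preservation. Estimate (5) follows from (22) and Gronwall's lemma. This proves (a).

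### 5.3. Strong convergence

Since $|\chi|=1$,
$$\|\chi_\varepsilon(s)-\chi(s)\|_2^2\le2\int(\chi(s)-\chi_\varepsilon(s))\chi(s)+o(1).$$
The right side tends to zero uniformly in $s$. Indeed, $\{\chi(s):s\le S\}$ is compact in $L^2$, and $\chi_\varepsilon\to\chi$ boundedly and in $C([0,S];V')$. As $|\operatorname{sgn}\phi_\varepsilon-\chi|\le2|\chi_\varepsilon-\chi|$, the first limit in (b) follows.

By (27), $\sigma_\varepsilon\to\chi$ strongly in $L^2$. So (28) gives
$$\lim\int_0^S\|w_\varepsilon\|_V^2=\iint\chi w+\int b(\chi(S)-\chi_0).$$
On the other hand, $(\chi(s+h)-\chi(s))u(s)\le0$. Divide by $h$, integrate, and let $h\to0^+$. This gives
$$\int_0^S\langle\chi_s,w\rangle\le-\int b(\chi(S)-\chi_0).$$
Testing (4) with $w$ now yields $\int_0^S\|w\|_V^2\ge\lim\int_0^S\|w_\varepsilon\|_V^2$. So $w_\varepsilon\to w$ strongly in $L^2(0,S;V)$, which completes (b). ∎

## 6. Proof of Theorem 4

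**The open sets.** Take a sequence of levels $\delta\downarrow0$ with $|\{\phi_0=\delta\}|=0$. Let $\chi^\delta_\varepsilon$ and $\chi^\delta$ correspond to the datum $\phi_0-\delta$. Choose $\rho_\delta>0$ so that $|\phi_0(x+y)-\phi_0(x)|\le\delta/2$ for $|y|\le\rho_\delta$. For small $\varepsilon$, translation invariance and comparison give
$$\chi_\varepsilon(x,s)\ge\sup_{B_{\rho_\delta}(x)}\chi_\varepsilon^\delta(\cdot,s).\tag{29}$$

Let $G_\delta(x,s)=B_{\rho_\delta}(x)\cap\{\chi^\delta(s)=1\}$. Its measure is continuous in $(x,s)$, so the set $O_\delta=\{|G_\delta|>0\}$ is open. By §5.3, the mean of $\chi^\delta_\varepsilon(s)$ over $G_\delta(x,s)$ tends to $1$ locally uniformly on $O_\delta$. By (29) and (26),
$$\chi_\varepsilon\to1\quad\text{locally uniformly on }O^+:=\bigcup_\delta O_\delta.\tag{30}$$

The slice of $O_\delta$ at time $s$ contains every density point of $\{\chi^\delta(s)=1\}$. By (5), $\chi^\delta(s)\to\chi(s)$ in $L^1$. So the slice of $O^+$ contains $\{\chi(s)=1\}$ up to a null set. The reverse inclusion follows from (30).

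Define $O^-$ symmetrically. By (30) and its analogue, the two sets are disjoint and zeros of $\phi_\varepsilon$ cannot accumulate in them.

**The lower bound.** Let $\overline B_\rho(x_0)\times[s_0,s_1]\subset O^+$, with $\rho<\min\{1,P/2\}$, and fix $\kappa\in(0,1)$. By (30) and (8), $u_\varepsilon>\varepsilon^\kappa$ on this cylinder for small $\varepsilon$. In the original time $t$, put
$$\psi=\frac{\rho^2-|x-x_0|^2}{8d},\qquad m'=\tfrac18m(1-m),\qquad m(\lambda s_0)=\varepsilon^\kappa .$$
We claim that $u_\varepsilon>m\psi$ on the cylinder.

A first contact point would be interior, and there $\partial_tu_\varepsilon\le m'\psi\le u_\varepsilon/8$. At that point $0<u_\varepsilon\le\frac18$ and $p\ge\lambda/2$, so $f\ge\frac34$. Also $\Delta u_\varepsilon\ge-\frac14$. Then (7) and (8) give $\partial_tu_\varepsilon\ge a/2\ge u_\varepsilon/4$, a contradiction.

Since $m\ge\frac12$ for $t\ge\lambda(s_0+8\kappa)$ and $\kappa$ is arbitrary, a covering argument gives the stated lower bound.

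**The perimeter.** Apply (5) to $\chi$ and its translates. Taking difference quotients gives $|D_\xi\chi(s)|(\Omega)\le e^s|D_\xi\chi_0|(\Omega)$ for every unit vector $\xi$. Averaging over $\xi$ proves the perimeter bound. ∎

## 7. Proof of Corollary 5

On a phase interval of length $l$, the solution of $-u''+u=\pm1$ with zero end values has end slopes of modulus $\tanh(l/2)$. On an interval adjacent to a Dirichlet boundary, the slope at the interface has modulus $\coth l$. Thus (6) is exactly (3), and it defines a weak solution up to the first collision.

In the Dirichlet case with $n\ge3$,
$$\dot x_1\ge\tfrac12\Big(1-\tanh\frac{\beta-\alpha}2\Big)>0,$$
and symmetrically $\dot x_n<0$. So a collision occurs in finite time. If $n=1$, then $2\dot x_1=\coth(x_1-\alpha)-\coth(\beta-x_1)$, so $x_1$ tends monotonically to the midpoint.

In all cases the velocities are bounded, so $\chi$ has an $L^1$ limit at a collision. Restarting from this limit, which has fewer jumps, gives a global weak solution after finitely many steps. By uniqueness it is the solution of Theorem 3.

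On the circle put $l_i=x_{i+1}-x_i$. Then
$$\frac d{ds}\sum_i\Big(l_i-\frac Pn\Big)^2=\sum_i(l_{i+1}-l_i)(m_{i+1}-m_i)\ge c(n,P)\sum_i\Big(l_i-\frac Pn\Big)^2,$$
with $c(n,P)>0$. The sum is bounded. So a collision occurs in finite time unless all the $l_i$ are equal.

Finally, one-dimensional solutions are also solutions on $(\mathbb R/P\mathbb Z)^d$. The width of a slab satisfies
$$\dot l=\tanh\frac l2-\tanh\frac{P-l}2,$$
so it reaches zero in finite time if $l(0)<P/2$. Order preservation gives the last assertion. ∎
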